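# A short quaternionic proof of the classification of abelian almost 3-contact Lie algebras in dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrada and Dileo classified the 7-dimensional real Lie algebras with an abelian almost 3-contact structure. Their proof uses Barberis's classification of hypercomplex structures in dimension four and an analysis of central extensions. We give a short proof from the definitions that needs neither. Both are replaced by one evaluation of the Jacobi identity, which yields an equation $(r-2)p=0$ for a rank $r$ and a quaternion $p$. As a complement, we derive their criterion for the existence of a canonical connection directly, in every dimension.

## 1. The theorem

Throughout, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. We write $e_1,e_2,e_3$ for the standard imaginary units of $\mathbb H$.

An *almost 3-contact structure* on a real Lie algebra $\mathfrak g$ consists of $\varphi_i\in\operatorname{End}\mathfrak g$, $\xi_i\in\mathfrak g$ and $\eta_i\in\mathfrak g^*$ such that
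$$\varphi_i^2=-I+\eta_i\otimes\xi_i,\qquad \eta_i(\xi_i)=1,\qquad \varphi_i\xi_i=0,\qquad \eta_i\varphi_i=0,$$
$$\varphi_k=\varphi_i\varphi_j-\eta_j\otimes\xi_i=-\varphi_j\varphi_i+\eta_i\otimes\xi_j,\qquad
\xi_k=\varphi_i\xi_j=-\varphi_j\xi_i,\qquad \eta_k=\eta_i\varphi_j=-\eta_j\varphi_i.$$
Thus $\mathfrak g=\mathfrak v\oplus\mathfrak h$ as a vector space, where $\mathfrak v$ has basis $\xi_1,\xi_2,\xi_3$ and $\mathfrak h=\bigcap_i\ker\eta_i$. The rule $e_ix=\varphi_ix$ makes $\mathfrak h$ a left $\mathbb H$-vector space.

The structure is *abelian* if, for each $i$,

- **(A)** $[\xi_i,\varphi_iU]=\varphi_i[\xi_i,U]$ for all $U\in\mathfrak g$;
- **(B)** $[\varphi_iU,\varphi_iV]=[U,V]$ for all $U,V\in\ker\eta_i$.

Following [2], put $Z=\varphi_1[\xi_2,\xi_3]$ and $\psi x=[\xi_1,\varphi_1x]$ for $x\in\mathfrak h$. We will see that $Z\in\mathfrak h$ and $\psi\in\operatorname{End}\mathfrak h$.

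The following Lie algebras appear in the classification.

- $\mathfrak{aff}(\mathbb C)=\mathbb C\ltimes\mathbb C$, where the first factor acts on the second by multiplication.
- $\mathfrak n$ is the free 2-step nilpotent Lie algebra on three generators.
- For $0\le r\le3$, the algebra $\mathfrak m_r$ has basis $x_0,\dots,x_3,u_1,\dots,u_r$ and nonzero brackets
$$[x_0,x_i]=-[x_j,x_k]=u_i\qquad(i\le r).$$

Here $\mathfrak m_0=\mathbb R^4$, and $\mathfrak m_1,\mathfrak m_2,\mathfrak m_3$ are the real, complex and quaternionic Heisenberg algebras $\mathfrak h_2^{\mathbb R},\mathfrak h_1^{\mathbb C},\mathfrak h_1^{\mathbb H}$. The basis $x_0,x_2,x_1,-x_3;\,u_1,u_2,-u_3$ gives the presentations in [2, Examples 4.17–4.19].

**Theorem 1** (Andrada–Dileo [2, Theorem 5.4]). *Let $\mathfrak g$ be a non-abelian 7-dimensional Lie algebra with an abelian almost 3-contact structure. Then $\psi$ is invertible or zero.*

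**(a)** *If $\psi$ is invertible, then $\mathfrak g\cong\mathfrak{so}(3)\ltimes\mathbb R^4$. For some real $\delta\ne0$, the brackets are*
$$[\xi_i,\xi_j]=2\delta\xi_k,\qquad[\xi_i,x]=\delta\varphi_ix,\qquad[x,y]=0\qquad(x,y\in\mathfrak h).$$

**(b)** *If $\psi=0$ and $Z=0$, then $\mathfrak g$ is isomorphic to one of*
$$\mathbb R^3\times\mathfrak{aff}(\mathbb C),\quad \mathfrak h_2^{\mathbb R}\times\mathbb R^2,\quad \mathfrak h_1^{\mathbb C}\times\mathbb R,\quad \mathfrak h_1^{\mathbb H},\quad \mathfrak{so}(3)\times\mathbb R^4,\quad \mathfrak{so}(3)\times\mathfrak{aff}(\mathbb C).$$

**(c)** *If $\psi=0$ and $Z\neq0$, then $\mathfrak g$ is isomorphic to $\mathfrak{so}(3)\times\mathbb R^4$ or $\mathfrak n\times\mathbb R$.*

### Previous work

The only earlier proof I know is the one in [2]. It develops a series of structural lemmas and then treats three cases separately (Propositions 5.1–5.3). To reach the list, it needs three further ingredients.

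1. **Barberis's classification [3].** Only $\mathbb R^4$ and $\mathfrak{aff}(\mathbb C)$ carry abelian hypercomplex structures in dimension four. The normal forms of these structures, taken from her proof, are also needed.
2. **A cocycle computation.** Using those normal forms, one checks that every 2-cocycle on $\mathfrak{aff}(\mathbb C)$ invariant under the hypercomplex structure is exact [2, Example 4.16].
3. **The central extensions of $\mathbb R^4$.** The isomorphism type of the relevant extensions depends only on the rank of a $3\times3$ matrix. This is stated without proof in [2]. The same Heisenberg algebras appear in the eight-dimensional classification of Dotti and Fino [4].

### What is new

The new ingredient is the proof of Lemma 2, a single short computation that replaces all three items. In addition, one observation about the centralizer of $\mathfrak v$ replaces the separate arguments that locate $[\mathfrak h,\mathfrak h]$ in the three cases.

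The invariants $\psi,Z,\delta$, their elementary identities, and the splitting of the factor $\mathfrak{so}(3)$ come from [2]. Everything needed about them is proved below. The proof of Theorem 1, in Sections 2 and 3, quotes no result from the literature.

## 2. The key lemma

Let $\langle x,y\rangle=\operatorname{Re}(\bar xy)$ be the Euclidean inner product on $\mathbb H$.

**Lemma 2.** *Let $\mathfrak k$ be a Lie algebra with a vector space decomposition $\mathfrak k=\mathfrak z\oplus\mathbb H$. Suppose that $\mathfrak z$ is central and that $[qx,y]=[x,\bar qy]$ for all $q,x,y\in\mathbb H$. Then*
$$\mathfrak k\cong\mathfrak z\times\mathfrak{aff}(\mathbb C)\qquad\text{or}\qquad \mathfrak k\cong\mathfrak m_r\times\mathbb R^{\dim\mathfrak z-r}\ \text{ for some } r\le\min(3,\dim\mathfrak z).$$

*Proof.* Let $r$ be the rank of the map $\operatorname{Im}\mathbb H\to\mathfrak k$, $a\mapsto[1,a]$. Choose a positively oriented orthonormal basis $a_1,a_2,a_3$ of $\operatorname{Im}\mathbb H$ whose last $3-r$ vectors span the kernel. Then $a_ia_j=a_k=-a_ja_i$. Put $u_s=[1,a_s]$. The vectors $u_1,\dots,u_r$ are linearly independent, and the other $u_s$ vanish.

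Since $[1,1]=0$, we have
$$[x,y]=[1,\bar xy]=\sum_s\langle xa_s,y\rangle\,u_s. \tag{1}$$
In particular,
$$[x,xa_i]=-[xa_j,xa_k]=|x|^2u_i. \tag{2}$$

Write the $\mathbb H$-component of $u_i$ as $p_ia_i$ with $p_i\in\mathbb H$, and put $p=p_1+p_2+p_3$. For $x\ne0$, apply the Jacobi identity to $xa_1,xa_2,xa_3$. By (2), the centrality of $\mathfrak z$, and (1), it reads
$$0=\sum_i[xa_i,p_ia_i]=\sum_{s,i}\langle xa_ia_s,\,p_ia_i\rangle\,u_s=\sum_s\langle xa_s,\,2p_s-p\rangle\,u_s.$$
The last equality holds because $a_ia_s=\pm a_sa_i$, with the plus sign exactly when $i=s$, and right multiplication by $a_i$ is an isometry.

As $x$ is arbitrary, $2p_s=p$ for $s\le r$. Also $p_s=0$ for $s>r$. Summing over $s$ gives
$$\boxed{(r-2)\,p=0.}$$

If $p=0$, then every $p_s$ vanishes, so every $u_s$ lies in $\mathfrak z$. Equation (2) with $x=1$ is then the multiplication table of $\mathfrak m_r$. Hence $\mathfrak k\cong\mathfrak m_r\times\mathbb R^{\dim\mathfrak z-r}$.

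If $p\neq0$, then $r=2$ and $p_1=p_2=p/2$. Take $x=2p/|p|^2$ and put $f_s=|x|^2u_s$ for $s=1,2$. Then $f_s\equiv xa_s \pmod{\mathfrak z}$, so $x,xa_3,f_1,f_2$ form a basis of a complement of $\mathfrak z$. By (2),
$$[x,f_s]=f_s,\qquad[xa_3,f_1]=-f_2,\qquad[xa_3,f_2]=f_1,\qquad[x,xa_3]=[f_1,f_2]=0.$$
This complement is therefore a subalgebra isomorphic to $\mathfrak{aff}(\mathbb C)$. ∎

## 3. Proof of Theorem 1

### Step 1. The brackets in quaternionic form

This step is valid in every dimension. Let $x,y\in\mathfrak h$. Condition (B) gives $[e_ix,y]=-[x,e_iy]$, so
$$[qx,y]=[x,\bar qy]\qquad(q\in\mathbb H). \tag{3}$$

Condition (B) for $\varphi_k$ gives $[\xi_i,e_ix]=[\xi_j,e_jx]$. Hence $\psi x=[\xi_i,e_ix]$ for every $i$. By (A), this vector lies in $\operatorname{im}\varphi_i\subset\ker\eta_i$ for every $i$, and $\psi(e_ix)=e_i\psi x$. Thus $\psi$ is an $\mathbb H$-linear endomorphism of $\mathfrak h$, and
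$$[\xi_i,x]=-e_i\psi x. \tag{4}$$

Put $\zeta_i=[\xi_j,\xi_k]$. Condition (A) gives $\zeta_k=\varphi_i\zeta_j=-\varphi_j\zeta_i$. So $\eta_i$ and $\eta_j$ vanish on $\zeta_k$, and we can write $\zeta_k=2\delta_k\xi_k-e_kZ_k$ with $\delta_k\in\mathbb R$ and $Z_k=\varphi_k\zeta_k\in\mathfrak h$. The equation $\zeta_k=\varphi_i\zeta_j$ now says that $\delta_k=\delta_j$ and $Z_k=Z_j$. Hence, for a single real number $\delta$,
$$\zeta_i=[\xi_j,\xi_k]=2\delta\xi_i-e_iZ. \tag{5}$$

### Step 2. The space $[\mathfrak h,\mathfrak h]$ centralizes $\mathfrak v$

Now let $\dim\mathfrak g=7$, and identify the left $\mathbb H$-space $\mathfrak h$ with $\mathbb H$. Being $\mathbb H$-linear, $\psi$ is zero or invertible.

Suppose that $\psi$ is invertible. The Jacobi identity gives $0=\sum_i[\xi_i,\zeta_i]=-3\psi Z$, so $Z=0$. Therefore $[\operatorname{ad}\xi_1,\operatorname{ad}\xi_2]=2\delta\operatorname{ad}\xi_3$. On $\mathfrak h$ this reads $2e_3\psi^2=-2\delta e_3\psi$, so $\psi=-\delta I$ and $\delta\neq0$.

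In both cases, then, $[\xi_i,x]=te_ix$ for a real number $t$. By the Jacobi identity and (3),
$$[\xi_i,[x,y]]=t\big([e_ix,y]+[x,e_iy]\big)=0.$$
Thus $[\mathfrak h,\mathfrak h]$ lies in the centralizer $\mathfrak c=\{U\in\mathfrak g:[\mathfrak v,U]=0\}$.

### Step 3. The list

*Case $\psi\ne0$.* The map $\operatorname{ad}\xi_i$ equals $2\delta\varphi_i$ on $\mathfrak v$ and $\delta\varphi_i$ on $\mathfrak h$, so its kernel is $\mathbb R\xi_i$. Hence $\mathfrak c=0$ and $[\mathfrak h,\mathfrak h]=0$. This proves (a).

*Case $\psi=0$ and $(\delta,Z)=(0,0)$.* By (4) and (5), $\mathfrak v$ is central. Lemma 2 with $\mathfrak z=\mathfrak v$ gives the first four algebras in (b). The value $r=0$ is excluded because $\mathfrak g$ is non-abelian.

*Case $\psi=0$ and $(\delta,Z)\ne(0,0)$.* By (5), the $\zeta_i$ are linearly independent, so $\mathfrak c\cap\mathfrak v=0$. Since $\mathfrak h\subset\mathfrak c$, we get $\mathfrak c=\mathfrak h$. Thus $\mathfrak h$ is a subalgebra, and Lemma 2 with $\mathfrak z=0$ gives $\mathfrak h\cong\mathbb R^4$ or $\mathfrak h\cong\mathfrak{aff}(\mathbb C)$.

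The $\xi_i$ commute with $\mathfrak h$. Hence so do their brackets $\zeta_i$, and so do the vectors $e_iZ=2\delta\xi_i-\zeta_i$. Since $\mathfrak{aff}(\mathbb C)$ has trivial centre, $Z\neq0$ forces $\mathfrak h\cong\mathbb R^4$.

- If $\delta\ne0$, the $\zeta_i$ span a complement of $\mathfrak h$ and satisfy $[\zeta_i,\zeta_j]=4\delta^2\zeta_k$. So $\mathfrak g\cong\mathfrak{so}(3)\times\mathfrak h$.
- If $\delta=0$, then $Z\ne0$, and the only nonzero brackets are $[\xi_j,\xi_k]=-e_iZ$. So $\mathfrak g\cong\mathfrak n\times\mathbb R$, with the last factor spanned by $Z$.

This gives the last two algebras in (b) and proves (c). ∎

## 4. Complement: the canonical connection

Formulas (3)–(5) also lead directly to the main geometric result of [2]. This section is not needed for Theorem 1.

Let $\mathfrak g$ have an abelian almost 3-contact structure, in any dimension. Let $g$ be a compatible inner product, so that the $\xi_i$ are orthonormal, $\mathfrak v\perp\mathfrak h$, and the $\varphi_i$ are skew. Extend these data by left translation to a Lie group $G$ with Lie algebra $\mathfrak g$.

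A *canonical connection with function* $\beta\in C^\infty(G)$ is a metric connection with totally skew-symmetric torsion such that
$$\nabla_U\varphi_i=\beta\big(\eta_k(U)\varphi_j-\eta_j(U)\varphi_k\big). \tag{6}$$
Agricola and Dileo [1] proved that an almost 3-contact metric manifold is *canonical* in their sense exactly when it admits such a connection. We cite this only to match the terminology of [2]. The proof below does not use it.

**Theorem 3** (Andrada–Dileo [2, Theorem 6.7]). *A canonical connection with function $\beta$ exists if and only if $Z=0$ and $\psi=-\frac\beta2I$. In particular, $\beta$ must be constant if $\mathfrak h\neq0$. The connection is unique, and its torsion is*
$$T=c+\sum_i\eta_i\wedge d\eta_i+2(\beta+2\delta)\,\eta_1\wedge\eta_2\wedge\eta_3,$$
*where $c\in\Lambda^3\mathfrak h^*$ is given by $c(x,y,z)=-g([x,y],z)-g([y,z],x)-g([z,x],y)$.*

*Proof.* Fix a point of $G$. By acting on left-invariant fields, a metric connection at that point becomes a linear map $U\mapsto\nabla_U\in\mathfrak{so}(\mathfrak g)$.

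Let $\mathfrak s$ be the space of skew endomorphisms that commute with all $\varphi_i$. Its elements preserve each line $\ker\varphi_i=\mathbb R\xi_i$. They therefore kill $\mathfrak v$ and take values in $\mathfrak h$. Define linear maps $D,B:\mathfrak g\to\mathfrak{so}(\mathfrak g)$ by
$$D_{\xi_i}|_{\mathfrak v}=\varphi_i,\qquad D_{\xi_i}|_{\mathfrak h}=\tfrac12\varphi_i,\qquad D_x=0,$$
$$B_U\mathfrak v=0,\qquad g(B_Ux,y)=-g(U,[x,y])\qquad(x,y\in\mathfrak h).$$
The formula for $B$ is borrowed from the expression of Dotti and Fino [5] for the Bismut connection.

By (3), $B_U\in\mathfrak s$. Checking on $\mathfrak v$ and on $\mathfrak h$ gives $[D_U,\varphi_i]=\eta_k(U)\varphi_j-\eta_j(U)\varphi_k$. So (6) holds exactly when
$$\nabla=\beta D+B+C\qquad\text{for some linear }C:\mathfrak g\to\mathfrak s.$$

The torsion is totally skew exactly when $g(T(U,V),U)=0$ for all $U,V$, that is,
$$g(\nabla_UU,V)+g([U,V],U)=0. \tag{7}$$
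Write $U=\sum t_i\xi_i+x$ and $a=\sum t_ie_i$. Then $\nabla_UU=\frac\beta2ax+B_Ux+C_Ux$ lies in $\mathfrak h$. For $V=\xi_i$, equation (7) therefore says that $\operatorname{ad}\xi_i$ is skew. For $V=y\in\mathfrak h$, by (4) it becomes
$$g(C_Ux,y)=-g\big(ax,(\psi+\tfrac\beta2I)y\big). \tag{8}$$

Assume (8). Taking $a=0$ gives $C_xx=0$, so $C_xy=-C_yx$ is $\mathbb H$-linear in both variables. Then $e_1e_2C_xy=C_{e_1x}(e_2y)=e_2e_1C_xy$, and hence $C_x=0$.

Next take $a=e_1$, so that $C_U=C_{\xi_1}$. Replacing $x,y$ by $e_2x,e_2y$ preserves the left side of (8) and negates the right side. Both sides therefore vanish. Thus $\psi=-\frac\beta2I$, and (8) then gives $C=0$. Conversely, these two conditions imply (8).

When $\psi$ is scalar, (4) and (5) show that all $\operatorname{ad}\xi_i$ are skew exactly when $Z=0$. This proves the existence criterion and uniqueness, with $\nabla=\beta D+B$.

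Finally, $T(U,V)=\nabla_UV-\nabla_VU-[U,V]$ gives
$$T(x,y,z)=c(x,y,z),\qquad T(x,y,\xi_i)=d\eta_i(x,y),\qquad T(\xi_i,\xi_j)=2(\beta-\delta)\xi_k.$$
Since $d\eta_i(\mathfrak v,\mathfrak h)=0$ and $d\eta_i(\xi_j,\xi_k)=-2\delta$, this is the stated formula. ∎

## References

1. I. Agricola and G. Dileo, *Generalizations of 3-Sasakian manifolds and skew torsion*, Adv. Geom. 20 (2020), 331–374; arXiv:1804.06700.
2. A. Andrada and G. Dileo, *Odd dimensional counterparts of abelian complex and hypercomplex structures*, arXiv:2006.16435 (2020). Numbering refers to version 1.
3. M. L. Barberis, *Hypercomplex structures on four-dimensional Lie groups*, Proc. Amer. Math. Soc. 125 (1997), 1043–1054.
4. I. G. Dotti and A. Fino, *Abelian hypercomplex 8-dimensional nilmanifolds*, Ann. Global Anal. Geom. 18 (2000), 47–59.
5. I. G. Dotti and A. Fino, *Hyperkähler torsion structures invariant by nilpotent Lie groups*, Classical Quantum Gravity 19 (2002), 551–562; arXiv:math/0112166.
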